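# A short proof of the Ullrich–Vybíral bound on the minimal dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $\lceil 4\varepsilon^{-2}\ln(16d/\varepsilon^2)\rceil$ points suffice to meet every axis-parallel box of volume at least $\varepsilon$ in $[0,1]^d$. This contains the theorem of Ullrich and Vybíral, including its constant. The proof is half a page long and uses no outside results. We sample from a uniform grid with its outermost layer removed. On this grid, the more constraints a large box imposes, the larger is its guaranteed probability of being hit, and the union bound becomes a geometric series.

## 1. Introduction

A *box* is a product $B=I_1\times\dots\times I_d$ of intervals $I_i\subset[0,1]$, called its *sides*. The sides may be open, closed or half-open. We write $|B|$ for the volume of $B$. The *dispersion* $\operatorname{disp}(\mathcal P)$ of a finite set $\mathcal P\subset[0,1]^d$ is the supremum of $|B|$ over the boxes disjoint from $\mathcal P$. Let $N(\varepsilon,d)$ be the least size of a set with dispersion at most $\varepsilon$. The letters $c,C$ denote positive absolute constants.

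### Known results

Sosnovec [3] proved that $N(\varepsilon,d)=O(\log d)$ for fixed $\varepsilon$. Ullrich and Vybíral [5] made the dependence on $1/\varepsilon$ polynomial.

**Theorem A (Ullrich–Vybíral).** *For $d\ge2$ and $0<\varepsilon<1/2$ there is a set $\mathcal P\subset[0,1]^d$ with $\operatorname{disp}(\mathcal P)\le\varepsilon$ and*
$$
\#\mathcal P\le 2^7\,\log_2(d)\,\frac{(1+\log_2(1/\varepsilon))^2}{\varepsilon^2}.
$$

Litvak [2, Theorem 1.2] improved this to $C\varepsilon^{-2}\ln d\,\ln(1/\varepsilon)$ for $(\ln d)/d\le\varepsilon\le1/2$. Recently, Wengiel [6, (1.8)] proved
$$
N(\varepsilon,d)\le \frac{C}{\varepsilon^2}\,
\min\left\{\ln(2d),\ \Bigl(\frac{\ln(2d)}{\ln(2/\varepsilon)}\Bigr)^2\right\}
\qquad\text{for }\ \frac1d\le\varepsilon\le\frac12. \tag{1}
$$
In the other direction, Trödler, Volec and Vybíral [4] showed that
$$
N(\varepsilon,d)\ge \frac{c\,\ln d}{\varepsilon^{2}\ln(1/\varepsilon)}
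\qquad\text{for }\ \frac1{4\sqrt d}\le\varepsilon\le\frac14.
$$
When $\varepsilon$ is small in terms of $d$, upper bounds of a different form are stronger; see [1, 6].

### What is new

We give a short, self-contained proof of the following strengthening of Theorem A.

**Theorem 1.** *For $d\ge1$ and $0<\varepsilon<1$ there is a set of at most*
$$
n=\left\lceil \frac{4}{\varepsilon^2}\,\ln\frac{16d}{\varepsilon^2}\right\rceil
$$
*points in $[0,1]^d$ that meets every box of volume at least $\varepsilon$.*

Theorem 1 also implies Litvak's bound and the first of the two bounds in (1), with explicit constants. It does not give the second bound in (1). The contribution is the proof, and we claim no new order of growth.

Sampling from a grid inside the cube, followed by a union bound over discretized boxes, is the approach of Sosnovec [3] and of Ullrich and Vybíral [5]. The new ingredients are the removal of the two outermost grid values and the resulting Lemma 2. Section 3 compares the argument with the earlier ones.

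## 2. The proof

Put $m=\lceil3/\varepsilon\rceil$, so that $m\ge4$ and $3/\varepsilon\le m<4/\varepsilon$. Consider the set of $m-3$ points
$$
G=\Bigl\{\frac2m,\frac3m,\dots,\frac{m-2}m\Bigr\}.
$$
Call a side of a box *active* if it does not contain all of $G$.

**Lemma 2.** *Let $x$ be uniformly distributed in $G^d$. If a box $B$ with $|B|\ge\varepsilon$ has $k$ active sides, then $\Pr(x\in B)\ge k\varepsilon^2/4$.*

*Proof.* Let $r_i$ be the number of points of $G$ outside the side $I_i$, and put $p_i=\Pr(x_i\in I_i)=1-r_i/(m-3)$. The polynomial
$$
f(t)=\prod_{i=1}^d\bigl(p_i+(1-p_i)t\bigr)
$$
has nonnegative coefficients with sum $f(1)=1$, and its constant term is $\Pr(x\in B)$. Hence $f(t)\le\Pr(x\in B)+t$ for $0\le t\le1$. At $t=3/m$, its $i$th factor equals $1-r_i/m$.

If $a\ge1$ points of $G$ lie to the left of $I_i$, then $\inf I_i\ge(a+1)/m$, and symmetrically on the right. So an active side has length at most $1-(r_i+1)/m$, and therefore
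$$
\Bigl(1+\frac1m\Bigr)|I_i|\le |I_i|+\frac1m\le1-\frac{r_i}m.
$$
Every other side satisfies $|I_i|\le1=1-r_i/m$. Multiplying over all sides gives
$$
\Bigl(1+\frac km\Bigr)|B|
\le\Bigl(1+\frac1m\Bigr)^k|B|
\le f\Bigl(\frac3m\Bigr)
\le\Pr(x\in B)+\frac3m. \tag{2}
$$
Since $|B|\ge\varepsilon\ge3/m$, we get $\Pr(x\in B)\ge k\varepsilon/m\ge k\varepsilon^2/4$. ∎

*Proof of Theorem 1.* Choose $n$ points independently and uniformly from $G^d$, and consider the boxes $B$ with $|B|\ge\varepsilon$. Whether $B$ is hit depends only on its *trace* $B\cap G^d$. A box with no active side contains $G^d$ and is always hit.

If $B$ has $k\ge1$ active sides, its trace is nonempty by Lemma 2. The trace is determined by giving, for each active side, its index and the first and last points of $G$ in it. So there are at most $(dm^2/2)^k\le(8d/\varepsilon^2)^k$ such traces. By Lemma 2, each is missed by all $n$ points with probability at most $e^{-nk\varepsilon^2/4}$. The probability that some box is missed is therefore at most
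$$
\sum_{k=1}^d\Bigl(\frac{8d}{\varepsilon^2}\,e^{-n\varepsilon^2/4}\Bigr)^k
\le\sum_{k=1}^d2^{-k}<1.
$$
Hence some choice of the points meets all these boxes. ∎

*Proof of Theorem A.* The set in Theorem 1 has dispersion at most $\varepsilon$. Put $\lambda=1+\log_2(1/\varepsilon)$. Since $\lambda\ge2$ and $\log_2d\ge1$,
$$
n\le\frac4{\varepsilon^2}\Bigl(1+\log_2\frac{16d}{\varepsilon^2}\Bigr)
=\frac{4(\log_2d+2\lambda+3)}{\varepsilon^2}
\le\frac{16\,\lambda\log_2d}{\varepsilon^2}
\le\frac{2^7\lambda^2\log_2d}{\varepsilon^2}.
$$
This is the required bound. ∎

## 3. Comparison with earlier proofs

The earlier arguments use the following steps.

- **Ullrich and Vybíral [5]** sample from $\{1/m,\dots,(m-1)/m\}$ with $m=2^s$. They bound the number of short sides of a large box, and they count classes of boxes by position and side lengths. Their estimate of the hitting probability rests on the inequality
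$$
\frac{j}{2^s-1}\ge\Bigl(1-\frac1{s2^s}\Bigr)\Bigl(\frac{j+1}{2^s}\Bigr)^{s/(s-1)}
\qquad(1\le j\le 2^s-2),
$$
which they prove by calculus and an analysis of the endpoints.

- **Litvak [2]** takes uniform random points and clamps their coordinates to $[\varepsilon,1-\varepsilon]$. He bounds the number of sides that still matter, and approximates those sides from inside by a net with several scales.

- **Wengiel [6]** also clamps, and counts grid boxes inscribed in the preimages of boxes under the clamping map (see [6, §1.3 and Lemma 4.4]). With a clamping radius of order $\varepsilon$, this gives $O(\varepsilon^{-2}\ln(1/\varepsilon)\ln(d+1/\varepsilon))$ points. It is the most direct earlier route that we know to Theorem A up to a constant. The stronger bound (1) additionally uses dyadic bands near the boundary and masks built from polynomials over finite fields.

The proof in Section 2 needs no bound on the number of active sides. It has no clamping map and no approximation by inscribed boxes, so there is no second scale to choose. Its only estimate of a hitting probability is (2).

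The simplification comes from letting this estimate grow with $k$. Each active side multiplies our count of traces by $8d/\varepsilon^2$, but it also adds $\varepsilon^2/4$ to the lower bound on the hitting probability. The choice of $n$ that handles one active side therefore handles any number of them.

This gain is due to the removal of $1/m$ and $1-1/m$ from the grid. With those two values present, the box $(1/m,1]^k\times[0,1]^{d-k}$ would have $k$ active sides, yet its hitting probability would be smaller than its volume for every $k\ge1$.

## 4. A variant

The same argument removes $\varepsilon$ from the logarithm altogether. This is not needed for Theorem A.

**Proposition 3.** *For $d\ge2$ and $0<\varepsilon<1$, we have $N(\varepsilon,d)\le\lceil m^2\ln(2d)\rceil$, where $m=\lceil4/\varepsilon\rceil$.*

*Proof.* Define $G$ with this $m$, and sample $\lceil m^2\ln(2d)\rceil$ points from $G^d$ as before. The derivation of (2) is valid for every integer $m\ge4$. For a box with $k$ active sides and $|B|\ge\varepsilon\ge4/m$, it gives
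$$
\Pr(x\in B)\ge\frac1m+\frac{4k}{m^2}.
$$
So the trace of this box is missed with probability at most $(2d)^{-m-4k}$.

If $m\le2d$, the probability that some box of volume at least $\varepsilon$ is missed is at most
$$
\sum_{k=1}^d\Bigl(\frac{dm^2}{2}\Bigr)^k(2d)^{-4k}\le\sum_{k=1}^d(8d)^{-k}<1.
$$
If $m>2d$, we use that there are at most $m^{2d}$ traces in total. The probability is then at most $m^{2d}(2d)^{-m}$. This is less than $1$, because $(\ln t)/t$ is strictly decreasing for $t\ge4$. ∎
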